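# A calculus proof of the Shibuta–Takagi formula for binomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibuta and Takagi proved that the log canonical threshold of a complete intersection binomial ideal, or of a space monomial curve, is the value of a linear program. We prove this by estimating one integral in logarithmic coordinates. A solution of the program gives convergence, and a solution of its dual gives divergence. The two cases are treated together, and the program never has to be solved.

## 1. Introduction

Let $k$ be a field of characteristic zero. Let $\mathfrak a=(f_1,\dots,f_r)\subseteq(x_1,\dots,x_n)$ be an ideal of $k[x_1,\dots,x_n]$ that **contains no monomials** and is generated by nonzero binomials
$$f_i=x^{a_i}-\gamma_i x^{b_i},\qquad a_i,b_i\in\mathbb Z_{\ge0}^n,\quad \gamma_i\in k .$$
These assumptions force $\gamma_i\ne0$, $a_i\ne b_i$ and $a_i,b_i\ne0$. Put $d_i=a_i-b_i$ and
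$$L=\max\Big\{\sum_{i=1}^r(\mu_i+\nu_i)\ \Big|\ \sum_{i=1}^r(\mu_ia_i+\nu_ib_i)\le(1,\dots,1),\ \ \mu_i+\nu_i\le1,\ \ \mu_i,\nu_i\ge0\Big\}.\tag{P}$$
The feasible set is a rational polytope, so real and rational variables give the same maximum. Clearly $0<L\le r$.

**Theorem A** (Shibuta–Takagi [ST, Theorem 0.1]). *We have $\operatorname{lct}_0(\mathfrak a)=L$ in each of the following cases:*

1. *$f_1,\dots,f_r$ form a regular sequence;*
2. *$f_1,\dots,f_r$ are the canonical generators of the ideal of a monomial curve in $\mathbb A^3_k$.*

The canonical generators in case 2 are those of Herzog [He]; see also [ST, §§2–3]. They are either a regular sequence of two binomials, or the three binomials
$$f_i=x_i^{\alpha_i+\beta_i}-x_{i+1}^{\alpha_{i+1}}x_{i+2}^{\beta_{i+2}}\qquad(i\in\mathbb Z/3,\ \ \alpha_i,\beta_i\ge1).\tag{H}$$

### Previous work

The proof in [ST] obtains the upper bound from Takagi's summation formula for multiplier ideals and Howald's theorem. For the lower bound it passes to characteristic $p$, using the Hara–Yoshida theorem, and extracts a coefficient from a product of powers of the $f_i$. This requires an optimal solution of (P) with a uniqueness property. For the binomials (H), such a solution is found by solving (P) explicitly in five cases.

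Later approaches use toric resolutions. Blanco and Encinas [BE] express the threshold of any binomial ideal as the minimum of a generally discontinuous function. Thompson [Th1, Th2] computes all multiplier ideals of a space monomial curve. These results go beyond Theorem A, but they need the construction and analysis of toric modifications, and their answers take a different form from (P). Some hypothesis is needed in Theorem A: Takagi [Ta, §4] gives a binomial example with threshold $2$ and $L=3$.

### What is new

We give a direct proof of the following more general statement.

**Theorem B.** *Suppose there is an integer $q$ with $L\le q\le r$ such that any $q$ of the vectors $d_1,\dots,d_r$ are linearly independent. Then $\operatorname{lct}_0(\mathfrak a)=L$.*

Theorem A follows by taking $q=r$ for a regular sequence and $q=2$ for (H). The five cases of [ST] are replaced by the observation that $L\le 3/2$. The proof uses no theorems on multiplier ideals, no positive characteristic and no toric geometry. It is complete in §§2–3; Section 4 contains supplements.

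Apart from elementary algebra and calculus, we use two standard facts.

**The analytic definition of the threshold.** If $k=\mathbb C$ and $|f|=\max_i|f_i|$, then
$$\operatorname{lct}_0(\mathfrak a)=\sup\{c>0 : |f|^{-2c}\text{ is integrable near }0\}.$$
Its agreement with the definition by a log resolution is the change of variables formula [DK, Proposition 1.7].

**Linear programming duality** [Sc, Chapter 7]. The dual of (P) minimizes $\sum w_j+\sum s_i$ subject to $w,s\ge0$, $\ w\cdot a_i+s_i\ge1$ and $w\cdot b_i+s_i\ge1$. Its value is also $L$. Eliminating $s$ gives
$$L=\min_{w\in\mathbb R^n_{\ge0}}\Phi(w),\qquad \Phi(w)=\sum_jw_j+\sum_is_i(w),\tag{D}$$
where $s_i(w)=\max\{0,\ 1-w\cdot a_i,\ 1-w\cdot b_i\}$.

Logarithmic coordinates and weighted polydiscs are classical tools for monomial ideals and Newton polyhedra; compare [Ko, §8]. Our proof adapts them to allow for cancellation between the two terms of each binomial.

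## 2. Proof of Theorem B

### Normalization

The threshold is unchanged by field extension [dFM, Proposition 2.9], and so are the hypotheses of both theorems. Replacing $k$ by $\mathbb Q(\gamma_1,\dots,\gamma_r)$ and embedding this field in $\mathbb C$, we may assume $k=\mathbb C$.

No power of $x_1\cdots x_n$ lies in $\mathfrak a$. By the Nullstellensatz, $\mathfrak a$ has a zero whose coordinates are all nonzero. Rescale the coordinates so that this zero is $(1,\dots,1)$. After dividing each generator by a constant, we have
$$f_i=x^{a_i}-x^{b_i}.$$

### Convergence: $\operatorname{lct}_0(\mathfrak a)\ge L$

We ignore sets of measure zero. Parametrize the unit polydisc $\Delta$ by $x_j=e^{z_j}$, with $z$ in
$$S=\{\operatorname{Re}z_j<0,\ \ 0\le\operatorname{Im}z_j<2\pi\ \text{ for all }j\}.$$
Then $dV(x)=|x_1\cdots x_n|^2\,dV(z)$. The cancellation in $f_i$ is measured by
$$h_i=\frac{|x^{a_i}|+|x^{b_i}|}{|f_i|}=h(d_i\cdot z),\qquad\text{where}\quad h(\zeta)=\frac{1+|e^\zeta|}{|1-e^\zeta|}\ge1 .$$

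Let $(\mu,\nu)$ be an optimal solution of (P), and put $\lambda_i=\mu_i+\nu_i$. On $\Delta$ we have
$$|x_1\cdots x_n|\ \le\ \prod_i|x^{a_i}|^{\mu_i}|x^{b_i}|^{\nu_i}\ \le\ |f|^L\prod_ih_i^{\lambda_i}\ \le\ |f|^L\max_{|I|=q}\ \prod_{i\in I}h_i .\tag{1}$$
The first inequality is the first constraint in (P). The second holds because $|x^{a_i}|,|x^{b_i}|\le h_i|f|$. The third uses $0\le\lambda_i\le1$ and $\sum\lambda_i=L\le q$: at a point where, say, $h_1\ge\dots\ge h_r$, we have
$$\prod_i h_i^{\lambda_i}=h_q^L\prod_i(h_i/h_q)^{\lambda_i}\le h_q^{\,q}\prod_{i\le q}(h_i/h_q)=h_1\cdots h_q .$$

Fix $0<\theta<1$. By (1),
$$\int_\Delta|f|^{-2\theta L}\,dV(x)\ \le\ \sum_{|I|=q}\ \int_S e^{(2-2\theta)\sum_j\operatorname{Re}z_j}\prod_{i\in I}h(d_i\cdot z)^{2\theta}\,dV(z).\tag{2}$$

The function $h$ has period $2\pi\sqrt{-1}$ and is continuous off $2\pi\sqrt{-1}\,\mathbb Z$. It is $O(1/|\zeta|)$ near $0$, and it tends uniformly to $1$ as $\operatorname{Re}\zeta\to\pm\infty$. Since $2\theta<2$, the integral of $h^{2\theta}$ over a disc of given radius is bounded independently of its centre.

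Cut $S$ into the congruent boxes
$$S_m=\{z\in S:\ -m_j-1\le\operatorname{Re}z_j<-m_j\ \text{ for all } j\},\qquad m\in\mathbb Z^n_{\ge0}.$$
For each $I$, the forms $d_i\cdot z$ with $i\in I$ are, by hypothesis, part of a linear coordinate system on $\mathbb C^n$. In these coordinates each $S_m$ lies in a polydisc whose radius does not depend on $m$. Fubini's theorem therefore gives
$$\int_{S_m}\prod_{i\in I}h(d_i\cdot z)^{2\theta}\,dV(z)\le C,$$
with $C$ independent of $m$. So each integral on the right of (2) is at most $C\sum_m e^{-(2-2\theta)(m_1+\dots+m_n)}<\infty$. Letting $\theta\to1$ gives $\operatorname{lct}_0(\mathfrak a)\ge L$.

### Divergence: $\operatorname{lct}_0(\mathfrak a)\le L$

Fix $\delta>0$. The minimizers of $\Phi$ on $\{w: w_j\ge\delta\text{ for all }j\}$ form a nonempty compact set. Choose one, $w$, for which $\sum w_j$ is largest, and write $s_i=s_i(w)$. Each function $s_i(\cdot)$ is nonincreasing in every coordinate. Adding $\delta$ to all coordinates of a minimizer in (D) thus shows that
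$$\Phi(w)\le L+n\delta .$$

We claim that
$$s_i>0\quad\Longrightarrow\quad w\cdot a_i=w\cdot b_i=1-s_i.\tag{3}$$
Otherwise we have $s_i>0$ and, say, $w\cdot a_i<w\cdot b_i$. Choose a variable $x_j$ dividing $x^{a_i}$, and increase $w_j$ by a small $\eta>0$. Then $s_i$ drops by at least $\eta$, and no other $s_l$ increases. So $\Phi$ does not increase, contrary to the choice of $w$.

In what follows $0<\varepsilon<1$, and all implied constants are independent of $\varepsilon$. The set
$$B_\varepsilon=\{z\in\mathbb C^n:\ |z_j|\le1\text{ for all }j,\ \ |d_i\cdot z|\le\varepsilon^{s_i}\text{ for all }i\}$$
has volume $\gtrsim\varepsilon^{2\sum s_i}$, by the pigeonhole principle. Indeed, classify the points of $\{|z_j|\le\frac12\}$ by recording, for each $i$, which square of a grid of side $\varepsilon^{s_i}/2$ contains $d_i\cdot z$. There are $O(\varepsilon^{-2\sum s_i})$ classes. Subtracting one of its points translates the class of largest volume into $B_\varepsilon$.

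Let $\Omega_\varepsilon$ be the image of $B_\varepsilon$ under the injective map $x_j=\varepsilon^{w_j}e^{z_j}$. Its real Jacobian is $\gtrsim\varepsilon^{2\sum w_j}$, so $\operatorname{vol}\Omega_\varepsilon\gtrsim\varepsilon^{2\Phi(w)}$.

Every $f_i$ is $O(\varepsilon)$ on $\Omega_\varepsilon$. If $s_i=0$, both of its monomials are $O(\varepsilon)$. If $s_i>0$, then (3) gives
$$f_i=\varepsilon^{1-s_i}\,e^{b_i\cdot z}\,(e^{d_i\cdot z}-1)=O(\varepsilon).$$
Hence, for $c>\Phi(w)$,
$$\int_{\Omega_\varepsilon}|f|^{-2c}\,dV\ \gtrsim\ \varepsilon^{2(\Phi(w)-c)}\longrightarrow\infty\qquad(\varepsilon\to0).$$
Since all $w_j$ are positive, every neighbourhood of $0$ contains $\Omega_\varepsilon$ for small $\varepsilon$. Thus $\operatorname{lct}_0(\mathfrak a)\le\Phi(w)\le L+n\delta$. Letting $\delta\to0$ completes the proof. ∎

## 3. Proof of Theorem A

**Regular sequences.** Normalize as in §2. Near $(1,\dots,1)$, in the coordinates $z_j=\log x_j$, the zero set of $\mathfrak a$ is the linear space $\{d_1\cdot z=\dots=d_r\cdot z=0\}$. The zero set of a regular sequence of length $r$ has pure codimension $r$. So the $d_i$ are linearly independent, and Theorem B applies with $q=r$.

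**The binomials (H).** The vectors $d_1,d_2,d_3$ have sign patterns $(+,-,-)$, $(-,+,-)$ and $(-,-,+)$, so no two are proportional. Every monomial in (H) has total degree at least $2$. Adding the three coordinates of the first constraint in (P) therefore gives $2L\le3$. Theorem B applies with $q=2$. ∎

## 4. Supplements

Nothing in this section is needed for Theorem A. We give one further application, and then recover the two additional assertions in [ST, Theorems 2.4 and 3.1], on monomial generators and on F-pure thresholds. The tables in [ST] are evaluations of $L$, and we do not reproduce them.

### 4.1. Monomial curves in $\mathbb A^4$

**Corollary.** *If $n\le4$, $\mathfrak a\subseteq(x_1,\dots,x_n)^2$, and the $f_i$ are pairwise coprime, then $\operatorname{lct}_0(\mathfrak a)=L$.*

*Proof.* Adding the constraints gives $L\le n/2\le2$. Two coprime generators form a regular sequence, so their vectors $d_i$ are independent by §3. Apply Theorem B with $q=\min(2,r)$. ∎

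This covers every monomial curve in $\mathbb A^4$ of embedding dimension four, however many generators it needs. Indeed, minimal homogeneous generators of a homogeneous prime ideal are irreducible and pairwise non-proportional. The Gorenstein case is mentioned at the end of [ST].

### 4.2. Additional monomial generators

Let $f_1,\dots,f_r$ be a regular sequence as in Theorem A, and adjoin nonconstant monomials $f_i=x^{c_i}$ for $r<i\le r'$. Put $a_i=b_i=c_i$ for these $i$. The new constraints $\mu_i+\nu_i\le1$ follow from the first constraint in (P), so (P) becomes the program of [ST, Theorem 2.4(1)].

The threshold of $(f_1,\dots,f_{r'})$ again equals $L$. The proof in §2 needs only two changes.

* For convergence, put $h_i=1$ for $i>r$, and end (1) with the bound $\prod h_i^{\lambda_i}\le h_1\cdots h_r$. Only $I=\{1,\dots,r\}$ then occurs in (2).
* For divergence, the perturbation used for (3) shows that $s_i=0$ for $i>r$. So these generators are also $O(\varepsilon)$ on $\Omega_\varepsilon$.

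### 4.3. F-pure thresholds

Suppose all $\gamma_i$ are rational, and let $\mathfrak a_p$ be the reduction of $\mathfrak a$ modulo $p$, localized at the origin. For $Q=p^e$, let $M(Q)$ be the largest $m$ with $\mathfrak a_p^m\not\subseteq(x_1^Q,\dots,x_n^Q)$. The F-pure threshold is $\operatorname{fpt}(\mathfrak a_p)=\lim_{e\to\infty} M(Q)/Q$.

**Proposition** ([ST]). *In both cases of Theorem A, there is an $N$ such that $\operatorname{fpt}(\mathfrak a_p)=L$ for all large primes $p\equiv1\pmod N$.*

The coefficient extraction below is that of [ST]. The uniqueness argument before it replaces their case analysis.

*Proof.* We claim that an optimal solution of (P) is determined by the numbers $\lambda_i=\mu_i+\nu_i$ and the vector $v=\sum(\mu_ia_i+\nu_ib_i)$. Two solutions with the same data differ by $(t,-t)$, where $\sum t_id_i=0$. For a regular sequence this forces $t=0$.

For (H), suppose $t\ne0$. Then all $t_i$ are nonzero, so the midpoint of the two solutions is optimal and has six positive entries. Let $(w,s)$ be an optimal dual solution. Complementary slackness gives $w\cdot a_i=w\cdot b_i=1-s_i$ for all $i$, and $s_i=0$ whenever $\lambda_i<1$. Since $L<2$, at least two of the $s_i$ vanish. By cyclic symmetry we may assume $s_1=s_2=0$.

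The nonzero vector $w$ is orthogonal to $d_1$ and $d_2$, so it is proportional to the exponent vector of the curve's parametrization. The monomials $x_2^{\alpha_2}x_3^{\beta_3}$ and $x_2^{\alpha_2+\beta_2}$ both have $w$-weight $1$, and hence $x_2^{\beta_2}-x_3^{\beta_3}\in\mathfrak a$. Setting $x_1=x_3=0$ gives $x_2^{\beta_2}\in(x_2^{\alpha_2+\beta_2})$, which is false. This proves the claim.

Let $N$ be a common denominator for a rational optimal solution, and let $p\equiv1\pmod N$ be large. By the claim, the coefficient of $x^{(Q-1)v}$ in $\prod f_i^{(Q-1)\lambda_i}$ is
$$\prod_i(-\gamma_i)^{(Q-1)\nu_i}\binom{(Q-1)\lambda_i}{(Q-1)\mu_i}.$$
By Lucas's theorem, the $i$th binomial coefficient is congruent to $\binom{(p-1)\lambda_i}{(p-1)\mu_i}^{e}$, which is nonzero modulo $p$. Hence $M(Q)\ge(Q-1)L$.

Conversely, suppose $\prod f_i^{m_i}\notin(x_1^Q,\dots,x_n^Q)$. Then all $m_i\le Q-1$, and some term in the expansion has all exponents at most $Q-1$. The multiplicities of $x^{a_i}$ and $x^{b_i}$ in that term, divided by $Q-1$, give a feasible point of (P). So $\sum m_i\le(Q-1)L$. Thus $M(Q)=(Q-1)L$. ∎

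The same proof works in the setting of §4.2. Fix the weights of the monomial generators at their values in a rational optimal solution; their powers only shift the exponent being extracted.

## References

[BE] R. Blanco and S. Encinas, *A procedure for computing the log canonical threshold of a binomial ideal*, arXiv:1405.3942.

[dFM] T. de Fernex and M. Mustață, *Limits of log canonical thresholds*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 491–515; arXiv:0710.4978.

[DK] J.-P. Demailly and J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. Éc. Norm. Supér. 34 (2001), 525–556; arXiv:math/9910118.

[He] J. Herzog, *Generators and relations of abelian semigroups and semigroup rings*, Manuscripta Math. 3 (1970), 175–193.

[Ko] J. Kollár, *Singularities of pairs*, in Algebraic Geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221–287.

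[Sc] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.

[ST] T. Shibuta and S. Takagi, *Log canonical thresholds of binomial ideals*, Manuscripta Math. 130 (2009), 45–61; arXiv:0810.1278.

[Ta] S. Takagi, *Adjoint ideals and a correspondence between log canonicity and F-purity*, arXiv:1105.0072.

[Th1] H. M. Thompson, *Multiplier ideals of monomial space curves*, Proc. Amer. Math. Soc. Ser. B 1 (2014), 33–41; arXiv:1006.1915.

[Th2] H. M. Thompson, *A short note on the multiplier ideals of monomial space curves*, arXiv:1406.1788.
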